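\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{Distribution of the total transmission of polychromatic waves
through a multiple scattering medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nieuwenhuizen--van Rossum distribution of the total transmission is
extended from one frequency to an arbitrary spectrum. At leading order in the
inverse conductance, every multi-frequency cumulant is expressed as a finite
sum of planar trees by mapping the open sample to a closed one. The third
cumulant is found in closed form. For a broad Lorentzian line all orders are
summed. The normalized transmission $s$ then has the large-deviation function
$\sqrt s+1/\sqrt s-2$ for $0<s<3$, and the bimodal eigenvalue density is
replaced by a Fuss--Catalan law. Its upper edge,
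$3\sqrt{3D/\Delta\omega}/L$, bounds the transmission attainable by wavefront
shaping at every linewidth $\Delta\omega$, and is reached asymptotically. The
usual description by an effective number of independent frequencies fails
from the third cumulant on.
\end{abstract}
\maketitle

Interference makes the flux through an opaque sample fluctuate from one
configuration of the scatterers to the next. The same interference opens
channels of nearly perfect transmission, which can be addressed by shaping the
incoming wavefront. Both effects are governed by the eigenvalues of
$t^\dagger t$, where $t$ is the transmission matrix. Real sources have a
finite bandwidth, and it often exceeds the Thouless frequency $D/L^2$. Here
$D$ is the diffusion constant and $L$ the sample thickness. One then needs
the joint statistics of the noncommuting matrices
$t^\dagger(\omega)t(\omega)$ at all frequencies in the band.

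At a single frequency the theory is well developed. Nieuwenhuizen and van
Rossum \cite{nvr} derived the distribution of the total transmission for large
conductance $g$ from the bimodal eigenvalue density. Kogan and Kaveh \cite{kk}
obtained it from random matrix theory, and it has been observed with light
and microwaves \cite{exp}. Later work treated arbitrary $g$ without
time-reversal symmetry \cite{langen} and absorption \cite{brouwer}. Gaspard
and Goetschy have recently given a field theory for the monochromatic
eigenvalue density in general geometries \cite{gg}.

At two frequencies the covariance is known. It is the long-range correlation
$C_2$, which decays as the inverse square root of the frequency shift
\cite{c2}.

For a continuous spectrum, Hsu {\it et al.}\ \cite{hsu} introduced the
frequency average of $t^\dagger t$. Its largest eigenvalue is the best
transmission that one wavefront can achieve. They made the hypothesis that
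this matrix behaves as an average over $M_{\rm eff}$ independent frequencies,
with $M_{\rm eff}$ fixed by $C_2$. The hypothesis describes their simulations
well, and it also underlies the present theory of broadband energy deposition
\cite{mcintosh}. To our knowledge, no moment beyond the second has been
derived for this matrix.

We first calculate the cumulants of all orders for arbitrary frequencies. We
then sum them for a broad Lorentzian line, and finally derive a bound that
holds at every linewidth.

Consider a lossless sample with $N$ channels and conductance
$g=N\ell/L\gg1$, where $\ell\ll L$ is the mean free path up to a numerical
factor. We measure the depth $z$ in units of $L$, and the frequency $\omega$
from the center of the band in units of $D/L^2$. As in Ref.~\cite{nvr} we use
the diffusion approximation and keep the loopless diagrams. Thus the limits
$L/\ell\to\infty$ and $g\to\infty$ are taken before any limit of large
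bandwidth. For a normalized power spectrum $S$ we define
\begin{equation}
X(\omega)=t^\dagger(\omega)t(\omega),\qquad
A=\int\dd\omega\,S(\omega)X(\omega).
\end{equation}
The total transmission from channel $a$, divided by its mean, is
$s(\omega)=NX_{aa}(\omega)/g$ at one frequency and $s=NA_{aa}/g$ for the whole
band. The basic quantities are
\begin{equation}
m_n(\omega_1,\dots,\omega_n)=\frac1g\langle\Tr X(\omega_1)\cdots
X(\omega_n)\rangle,\qquad M_n=\frac1g\langle\Tr A^n\rangle .
\end{equation}

In a waveguide the disorder is isotropic in channel space, so $a$ may be
replaced by a random unit vector \cite{kk}. For large $N$ its components are
independent Gaussians, which gives
$\langle e^{-xs}\rangle=\langle\det(1+xA/g)^{-1}\rangle$. Fluctuations of the
logarithm of this determinant are loop corrections. Hence
\begin{equation}
p(s)=\int_{-i\infty}^{i\infty}\frac{\dd x}{2\pi i}\,e^{xs-\Phi(x)},\qquad
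\Phi(x)=\langle\Tr\ln(1+xA/g)\rangle. \label{ps}
\end{equation}
Expanding in $x$ and in the spectral weights, we obtain the cumulants
\begin{equation}
\langle s^n\rangle_{\rm c}=\frac{(n-1)!}{g^{n-1}}M_n,\qquad
\langle s(\omega_1)\cdots s(\omega_n)\rangle_{\rm c}
=\frac1{g^{n-1}}\sum_\sigma m_n(\omega_{\sigma1},\dots,\omega_{\sigma n}).
\label{cum}
\end{equation}
The sum runs over the $(n-1)!$ cyclic orders. For a plane wave on a wide slab,
Eq.~(\ref{cum}) follows from the counting of pairings in Ref.~\cite{nvr},
which is not affected by frequency labels.

To generate the $m_n$, let $\hat X={\rm diag}\,X(\omega_j)$, and let $F$ be an
$n\times n$ matrix acting on the frequency labels. We put
\begin{equation}
W[F]=-\frac1g\langle\Tr\ln(1-F\hat X)\rangle. \label{Wdef}
\end{equation}
Write $t=2i\Gamma_{\rm out}^{1/2}G^R\Gamma_{\rm in}^{1/2}$, where
$G^{R,A}=(\omega-H\pm i\Gamma_{\rm in}\pm i\Gamma_{\rm out})^{-1}$ and the
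$\Gamma$'s couple the sample to the leads. By the Schur complement formula,
$\det(1-F\hat X)$ equals, up to a factor independent of $F$, the determinant
of $\hat\omega-H+i\Gamma_{\rm in}Q_{\rm in}+i\Gamma_{\rm out}Q_{\rm out}$.
Here $\hat\omega={\rm diag}\,\omega_j$ and, in retarded--advanced space,
\begin{equation}
Q_{\rm in}=\begin{pmatrix}1&-2F\\0&-1\end{pmatrix},\qquad
Q_{\rm out}=\begin{pmatrix}1&0\\2&-1\end{pmatrix}.
\end{equation}
Our starting point is the standard result \cite{efetov,nazarov} that the
loopless diagrams for such a determinant sum to the stationary value of the
$\sigma$-model action,
\begin{equation}
W=\int_0^1\dd z\,\tr\left(\tfrac18Q'^2-\tfrac12\Omega Q\right),\qquad Q^2=1,
\end{equation}
with $Q(0)=Q_{\rm in}$ and $Q(1)=Q_{\rm out}$. A prime denotes $\partial_z$,
and $\Omega$ is diagonal with elements $\Omega_j=-i\omega_j$. We write
$\Omega_{ij}=\Omega_i-\Omega_j$. In the Dyson--Maleev parametrization
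\cite{dm},
\begin{equation}
Q=\begin{pmatrix}1+2f\lambda&-2f\\2\lambda+2\lambda f\lambda&-1-2\lambda f
\end{pmatrix},\qquad
W=-\int_0^1\dd z\,\tr\left(f'\lambda'-f\lambda'f\lambda'
+\lambda[\Omega,f]\right). \label{open}
\end{equation}
The boundary conditions are $f(0)=F$, $f(1)=0$, $\lambda(0)=0$ and
$\lambda(1)=1$. The stationarity conditions read
\begin{equation}
(f'-2f\lambda'f)'=[\Omega,f],\qquad
\lambda''+2\lambda'f\lambda'=-[\Omega,\lambda]. \label{eom}
\end{equation}
Their linear part is the diffusion equation, which checks the coefficient of
$\Omega$. For one frequency and $F=\sin^2\vartheta$ they are solved by
$\lambda'=\vartheta\cot\vartheta/\cos^2[\vartheta(1-z)]$ and
$f=\frac12\tan\vartheta\sin[2\vartheta(1-z)]$. Since
$\dd W/\dd F=\lambda'(0)$, this gives $W=\vartheta^2$. We thus recover
$\Phi=g\,{\rm arcsinh}^2\sqrt{x/g}$, the result of Ref.~\cite{nvr}.

To isolate one $m_n$ with $n\ge2$, introduce commuting symbols
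$\varepsilon_j$ with $\varepsilon_j^2=0$. Take $F_{j,j+1}=\varepsilon_j$, with
indices modulo $n$, and let all other elements vanish. Then
Eq.~(\ref{Wdef}) gives $W=m_n\varepsilon$, where
$\varepsilon=\varepsilon_1\cdots\varepsilon_n$. Let ${\cal N}$ be the set of
matrices whose $ij$ element is a multiple of
$\varepsilon_i\varepsilon_{i+1}\cdots\varepsilon_{j-1}$, the diagonal elements
being multiples of $\varepsilon$. This set is closed under multiplication, and
$\varepsilon{\cal N}=0$. Iteration of Eq.~(\ref{eom}) terminates and gives a
unique solution with $f$ and $\lambda-z$ in ${\cal N}$. It involves only the
Dirichlet Green functions of $-\partial_z^2\pm\Omega_{ij}$. Therefore $m_n$ is
analytic for $|{\rm Re}\,\Omega_{ij}|<\pi^2$, also where frequencies coincide.

In this form the problem is hard to sum, because $f$ and $\lambda$ propagate
with opposite signs of the frequency. We remove the difficulty by exchanging
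the roles of the fields and their gradients. For commuting fields, a map of
this kind from driven to isolated chains was found by Tailleur, Kurchan, and
Lecomte \cite{tkl}. We need a version for matrices.

Let the $\Omega_j$ be distinct. Put $P=\lambda'$, and define the off-diagonal
elements of a matrix $\mu$ by
\begin{equation}
\Omega_{ij}\mu_{ij}=(f'-2fPf)_{ij}. \label{mu}
\end{equation}
On the diagonal take $\mu_{jj}=1+\int_0^zf_{jj}$. Then $\mu'=f$ by
Eq.~(\ref{eom}). We integrate the first and last terms of Eq.~(\ref{open}) by
parts, using that $\lambda$ commutes with $\Omega$ at both faces. This yields
\begin{equation}
W=\tr FP(0)+\int_0^1\dd z\,\tr\left(\mu'P'+\mu'P\mu'P+P[\Omega,\mu]\right).
\label{dual}
\end{equation}
This functional is stationary under all variations of $P$ and $\mu$ in
${\cal N}$, with {\em free} ends. Indeed, its variation with $P$ is
\[
\tr\delta P(0)[F-f(0)]+\tr\delta P(1)f(1)
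+\int_0^1\dd z\,\tr\delta P\left([\Omega,\mu]-f'+2fPf\right).
\]
The boundary terms vanish. By Eq.~(\ref{mu}) the last bracket is a diagonal
multiple of $\varepsilon$, which annihilates $\delta P$. By the second of
Eqs.~(\ref{eom}), the variation with $\mu$ is
$-\int_0^1\dd z\,(\tr\delta\mu[\Omega,\lambda])'=0$.

Now substitute $\mu=b^{-1}$ and $P=b+bub$, with $b=1+v$. This is an invertible
change to variables $u,v\in{\cal N}$. One has
\begin{eqnarray*}
\tr\mu'P'&=&-\tr\left[(b^{-1}b')^2+2ub'b^{-1}b'+u'b'\right],\\
\tr(\mu'P)^2&=&\tr\left[(b^{-1}b')^2+2ub'b^{-1}b'+ub'ub'\right],\\
\tr P[\Omega,\mu]&=&-\tr u[\Omega,b].
\end{eqnarray*}
Consequently $W$ is the stationary value, with free ends, of
\begin{equation}
W=\tr F(1+u+v+uv+vu+vuv)\big|_{z=0}
-\int_0^1\dd z\,\tr\left(u'v'+u[\Omega,v]-uv'uv'\right). \label{closed}
\end{equation}
The integral has the form of the action of a sample with reflecting faces. The
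source enters only through vertices on the front face.

The diagonal elements of $u$ and $v$ drop out of Eq.~(\ref{closed}), and the
others are fixed by iteration. So $m_n$ is a finite sum of planar trees,
drawn in a disk according to the following rules. There are $n$ surface
vertices, placed on the circle in the order $F_{12},F_{23},\dots,F_{n1}$. Each
is of type $u$, $v$, $uv$, $vu$, or $vuv$, and has $z=0$. Bulk vertices
$uv'uv'$ have weight 2 and are integrated over $z$. A line joins $v_{ij}$ to
$u_{ji}$ and carries the diffuson of the closed sample,
\begin{equation}
G(z,z';\Omega_{ij})=\frac{\cosh kz_<\,\cosh k(1-z_>)}{k\sinh k},\qquad
k^2=\Omega_{ij}. \label{G}
\end{equation}
Together with Eq.~(\ref{cum}), these rules give all joint cumulants of the
transmission spectrum.

The tree divides the disk into $n$ regions, one for each frequency. The fields
$u$ and $v$ alternate in every vertex. Along the border of its region, an
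index is therefore either always the first index of $v$ or always the second.
We give the region the sign $+$ or $-$ accordingly. {\em Every line has the
argument $\Omega_i-\Omega_j$ with $i$ positive and $j$ negative.} This is the
property that will allow the summation.

For $n\le3$ there are no bulk vertices. Writing $K_{ij}=K(\Omega_{ij})$, with
$K(\Omega)=\coth\sqrt\Omega/\sqrt\Omega$, we find
\begin{equation}
m_2=K_{12}+K_{21},\qquad
m_3=2\,{\rm Re}\,(K_{12}K_{13}+K_{21}K_{23}+K_{31}K_{32}). \label{m23}
\end{equation}
The first expression is the known $C_2$ correlation \cite{c2}. The second
gives the three-frequency cumulant
$\langle s(\omega_1)s(\omega_2)s(\omega_3)\rangle_{\rm c}=2m_3/g^2$.

To average over a spectrum, we split $K=1/\Omega+\kappa(\Omega)$. Here $\kappa$
is the Laplace transform of $R(t)=2\sum_{l\ge1}e^{-\pi^2l^2t}$, and we set
$R=0$ for $t<0$. The products of two poles cancel in $m_3$, and the single
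poles may be taken as principal values. In terms of the coherence function
$C(t)=\int\dd\omega\,S(\omega)e^{i\omega t}$ one gets
$M_2=2\int\dd t\,R(t)|C(t)|^2$ and
\begin{equation}
M_3=6\,{\rm Re}\iint\dd t\,\dd t'\,R(t)\left[R(t')+{\rm sgn}\,t'\right]
C(t+t')C^*(t)C^*(t').
\end{equation}
For a Lorentzian line of full width $\Delta\omega$ in physical units,
$C(t)=e^{-q^2|t|/2}$ with $q=L\sqrt{\Delta\omega/D}$. The integrals are then
elementary. With $\kappa=(q\coth q-1)/q^2$ and
$\dot\kappa=\dd\kappa/\dd(q^2)$,
\begin{equation}
M_2=2\kappa,\qquad M_3=6(\kappa^2+\dot\kappa),\qquad
\frac{\langle s^3\rangle_{\rm c}}{\langle s^2\rangle_{\rm c}^2}
=3\left(1+\frac{\dot\kappa}{\kappa^2}\right). \label{lor3}
\end{equation}
At $q=0$ we have $\kappa=1/3$ and $\dot\kappa=-1/45$, so the ratio takes its
monochromatic value $12/5$ \cite{nvr}. For large $q$ it tends to 3.

Next we let the bandwidth become large. This requires an estimate of the
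trees. For $|{\rm Re}\,\Omega|\le1$ and $\Omega$ bounded away from zero,
Eq.~(\ref{G}) gives
\begin{equation}
|G|\le c\,|k|^{-1}e^{-|k||z-z'|/c},\qquad
|\partial_zG|\le c\,e^{-|k||z-z'|/c},
\end{equation}
with a constant $c$. The same bounds hold for all ${\rm Re}\,\Omega\ge0$ on the
half-line, where $G=(e^{-k|z-z'|}+e^{-k(z+z')})/2k$.

Each line has one $v$ end, and it is differentiated precisely when that end
is a bulk vertex. Lines with their $v$ end on the surface thus supply a factor
$1/|k|$. Each bulk vertex is the $v$ end of two lines; color one red and the
other blue. Since a tree has no cycles, following either color from $v$ ends
to $u$ ends always leads to the surface. The red lines therefore form a forest
rooted on the surface. We integrate over the bulk vertices from the tips of
this forest toward its roots, bounding the remaining exponentials by 1. Each
red line then also supplies a factor $1/|k|$.

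A tree with $V$ bulk vertices has $n+V-1$ lines, so $n-1$ of them are not
blue. Regard each of these as a link between the two frequencies that it
separates. The links form no cycle. A cycle would enclose a bulk vertex, and
the blue path from that vertex to the surface would have to cross it. Hence
the links form a spanning tree ${\cal T}$ on the $n$ frequencies, and
\begin{equation}
|{\rm diagram}|\le c_n\prod_{(ij)\in{\cal T}}|\Omega_{ij}|^{-1/2}.
\label{treebound}
\end{equation}

Individual diagrams have poles at coinciding frequencies, but $m_n$ does not.
By analyticity, $m_n$ equals its average over the shifted arguments
$\Omega_j+j\zeta$, with $\zeta$ on a circle around the origin. Choose the
radius between $1/2n$ and $1/n$, as far as possible from the finitely many
numbers $|\omega_i-\omega_j|/|i-j|$. On this circle
$|\Omega_{ij}+(i-j)\zeta|$ exceeds $1+|\omega_i-\omega_j|$ times a positive
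constant that depends only on $n$. Equation (\ref{treebound}) now gives, for
all real frequencies,
\begin{equation}
|m_n|\le c_n'\sum_{\cal T}\prod_{(ij)\in{\cal T}}
(1+|\omega_i-\omega_j|)^{-1/2}. \label{cluster}
\end{equation}

Take a spectrum $S(\omega)=S_1(\omega/B)/B$ with $S_1$ bounded. Rescale
frequencies by $B$ and lengths by $B^{-1/2}$. Every diagram acquires the factor
$B^{-(n-1)/2}$, and the sample extends to depth $\sqrt B$. At distinct rescaled
frequencies each diagram tends to its half-line value as $B\to\infty$. The
bound (\ref{cluster}) supplies a majorant that is integrable against
$\prod_jS_1(\omega_j)$, as one sees by integrating over the leaves of
${\cal T}$ in turn. By dominated convergence,
\begin{equation}
\lim_{B\to\infty}B^{(n-1)/2}M_n=\int\prod_j\dd\omega_j\,S_1(\omega_j)
\sum(\mbox{half-line trees}). \label{limit}
\end{equation}

For a flat band of width $B$, the half-line kernel $K=\Omega^{-1/2}$ has the
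band average $2e^{i\pi/4}\sqrt\omega+2e^{-i\pi/4}\sqrt{1-\omega}$, with
$0<\omega<1$. Equation (\ref{m23}) then gives
\begin{equation}
M_2\simeq\frac{8\sqrt2}{3\sqrt B},\qquad M_3\simeq\frac{6\pi}B,\qquad
\frac{\langle s^3\rangle_{\rm c}}{\langle s^2\rangle_{\rm c}^2}\to
\frac{27\pi}{32}. \label{flat}
\end{equation}
The broadband distribution thus retains a dependence on the line shape.

For the Lorentzian, Eq.~(\ref{limit}) can be evaluated at every order. In a
given half-line tree, replace $\Omega_j$ by $\Omega_j\pm\eta$ according to the
sign of region $j$, with $\eta>0$. All line arguments then have real part
$2\eta$. By Eq.~(\ref{treebound}), the diagram is bounded and analytic in each
$\omega_j$, in the upper half-plane for positive regions and in the lower one
for negative regions. Integration against the Lorentzian therefore sets
$\omega_j=\pm iq^2/2$, in the original units. The same bound permits the limit
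$\eta\to0$. In the end every line has the argument $q^2$.

The frequency labels have now disappeared, and the trees are those of a scalar
problem. Asymptotically in $q$, order by order in $F$, the series
$W(F)=\sum_nM_nF^n/n$ is the stationary value of
\begin{equation}
F\left[1+v+(1+v)^2u\right]_{z=0}
-\int_0^\infty\dd z\left(u'v'-u^2v'^2+q^2uv\right), \label{scalar}
\end{equation}
with $u,v\to0$ at infinity. The bulk equations are
$v''+2uv'^2=q^2v$ and $(u'-2u^2v')'=q^2u$. They are solved by
\begin{equation}
v=\tanh\theta,\qquad u=\sinh\theta\cosh\theta,\qquad\theta'=-q\sinh\theta,
\end{equation}
for which $u'-2u^2v'=-q\sinh\theta$. The conditions at $z=0$ are
\[
F(1+v)^2+v'=0,\qquad F[1+2u(1+v)]+u'-2u^2v'=0.
\]
Both reduce to $Fe^{2\theta(0)}=q\sinh\theta(0)$. This solution is a power
series in $F$ with decaying coefficients, so it is the one generated by the
trees. The derivative $y=\dd W/\dd F$ is the square bracket in
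Eq.~(\ref{scalar}), which equals $e^{2\theta(0)}$. We arrive at
\begin{equation}
y=\sum_{n\ge0}M_{n+1}F^n=1+\frac{2F}q\,y^{3/2}. \label{cubic}
\end{equation}
Lagrange inversion yields all moments,
\begin{equation}
\lim_{q\to\infty}q^nM_{n+1}=\frac{2^{n+1}}{n+2}\binom{3n/2}{n}
=1,\,2,\,6,\,21,\,80,\dots \label{FC}
\end{equation}
The second and third agree with Eq.~(\ref{lor3}). Apart from a factor $2^n$,
these are the Fuss--Catalan numbers of order $3/2$. They are known as the
moments of the free multiplicative square root of the Marchenko--Pastur law
\cite{mpz}.

Since $\Phi(x)=-gW(-x/g)$, we have $\Phi'(x)=y(-x/g)$. Putting $y=w^{-2}$ and
integrating, we obtain the generating function in parametric form,
\begin{equation}
x=\frac{g_*}2(w^3-w),\qquad
\Phi=\frac{g_*}2\left(3w+\frac1w-4\right),\qquad g_*=gq. \label{Phi}
\end{equation}
The physical branch has $w=1$ at $x=0$. Equations (\ref{ps}) and (\ref{Phi})
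give the distribution of the total transmission for a broad Lorentzian line.
Its only parameter $g_*$ is the conductance of a layer of thickness
$\sqrt{D/\Delta\omega}$, so it does not depend on $L$.

The saddle point of Eq.~(\ref{ps}) lies at $w=s^{-1/2}$. It is on the physical
branch for $w>1/\sqrt3$. To exponential accuracy,
\begin{equation}
p(s)\sim\exp\left[-g_*\left(\sqrt s+\frac1{\sqrt s}-2\right)\right],\qquad
0<s<3. \label{rate}
\end{equation}
Near $s=1$ this is a Gaussian of variance $2/g_*$. For small $s$ it behaves as
$\exp(-g_*/\sqrt s)$, which replaces the log-normal form of the monochromatic
distribution. For $s>3$ the branch point controls the integral and gives the
exponent $-g_*(s/3\sqrt3+\sqrt3-2)$. This last form need not be the true far
tail, since the loopless sum omits rare samples with an anomalously large
eigenvalue.

For a Gaussian beam of radius $\rho_0\gg L$, the $n$th cumulant is multiplied
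by $1/n$ when $g$ refers to the area $\pi\rho_0^2/2$ \cite{nvr}. This factor is
geometrical and holds for any spectrum. The generating function becomes
\begin{equation}
\int_0^x\frac{\dd x'}{x'}\,\Phi(x')=\frac{g_*}2
\left(9w-8-\frac1w-4\ln w-8\ln\frac{1+w}2\right).
\end{equation}

The density $\rho(\tau)$ of the eigenvalues of $A$ follows from the same
cubic equation. The measure $\tau\rho(\tau)\dd\tau/g$ is normalized and has
moments $M_{n+1}$. The limits (\ref{FC}) grow only exponentially, so they
determine its limiting form, $\rho=g\,|{\rm Im}\,y(1/\tau)|/\pi\tau^2$. The
complex roots of $w-w^3=2/q\tau$ are $w=\cosh\chi/\sqrt3\pm i\sinh\chi$, with
$\chi$ defined below. This gives
\begin{equation}
\rho(\tau)=\frac{2gq^2}{3\sqrt3\,\pi}\cosh^3\!\chi\,\sinh\chi,\qquad
\cosh3\chi=\frac{3\sqrt3}{q\tau}, \label{rho}
\end{equation}
for $0<\tau<3\sqrt3/q$. The peak of open channels is replaced by a square-root
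edge, and for small $\tau$ the density grows as $\tau^{-4/3}$.

Convergence of the moments does not by itself locate the upper edge
$\tau_{\rm max}$ of $\rho$ at finite $q$. This follows from a monotonicity
property, which holds for any spectrum. Add a thin slice $\delta L$ at the
output, as in the isotropic model of a waveguide \cite{rmp}. Its reflection
matrix $r_1$ is independent of frequency, apart from a phase. It obeys
$\langle r_1^\dagger Yr_1\rangle=(\delta L/N\ell)(\Tr Y+Y^{\sf T})$ for large
$N$ and any matrix $Y$, where the transposed term is present only with
time-reversal symmetry. If $r$ is the reflection matrix of the sample seen
from the output, $X$ changes into
\[
t^\dagger(1-r_1^\dagger r^\dagger)^{-1}(1-r_1^\dagger r_1)(1-rr_1)^{-1}t .
\]
We average over the slice alone and use unitarity. To first order in
$\delta L$,
\begin{equation}
\langle\delta X\rangle_{\rm slice}
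=-t^\dagger\langle r_1^\dagger(1-r^\dagger r)r_1\rangle t
=-\frac{\delta L}{N\ell}\left(X\Tr X+X^2\right)
=-\frac{\delta L}LX\left[1+O(1/g)\right].
\end{equation}
The last step uses $\Tr X=g+O(1)$. To leading order, the matrix $LA$ thus has
no drift. The function $\Tr Y^n$ is convex on positive matrices, so by
Jensen's inequality $\langle\Tr(LA)^n\rangle=N\ell L^{n-1}M_n$ cannot decrease
with $L$. The neglected drift is smaller than this quantity by a factor $1/g$.

At fixed linewidth $q$ is proportional to $L$. Therefore $q^nM_{n+1}$ is
nondecreasing in $q$, and Eq.~(\ref{FC}) is an upper bound at every linewidth.
Moreover $q\tau_{\rm max}=\sup_n(q^nM_{n+1})^{1/n}$. The suprema over $n$ and
$q$ can be interchanged, and we conclude that
\begin{equation}
\tau_{\rm max}\le\frac{3\sqrt3}{L}\sqrt{\frac D{\Delta\omega}}
\quad\mbox{for all }\Delta\omega,\qquad
\lim_{q\to\infty}q\,\tau_{\rm max}=3\sqrt3 . \label{tmax}
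\end{equation}
The limit is approached monotonically. For $g\to\infty$, $\tau_{\rm max}$ is
the largest transmission that a shaped wavefront can reach.

We can now test the hypothesis of Ref.~\cite{hsu}. In a thick sample, mixed
products of independent matrices are of higher order in $\ell/L$. An average
over $M_{\rm eff}$ independent frequencies then has
$M_n=M_{\rm eff}^{1-n}m_n(0,\dots,0)$. It predicts the cumulant ratio $12/5$ at
every bandwidth. For the flat band considered in that work,
Eq.~(\ref{flat}) gives $27\pi/32\approx2.65$ instead. Applied to a broad
Lorentzian line, the hypothesis gives
$\tau_{\rm max}=1/M_{\rm eff}=3M_2/2\simeq3/q$. The true edge is higher by a
factor $\sqrt3$. These statements concern $\ell\ll\sqrt{D/\Delta\omega}$;
corrections from a finite mean transmission, which Ref.~\cite{hsu} includes,
are outside our limit.

In conclusion, we have obtained all joint cumulants of the total transmission
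at arbitrarily many frequencies. The monochromatic distribution of
Ref.~\cite{nvr} is the special case in which they coincide. For a broad
Lorentzian line the distribution, the eigenvalue density, and the maximal
transmission have been found in closed form. At intermediate linewidths, and
for other line shapes, the cumulants beyond the third remain finite sums of
integrals. We have not treated the frequency-integrated intensity of a single
speckle. All results are of leading order in $1/g$, and loop diagrams will
modify them as localization is approached.

\end{document}
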